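\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{appendix}

\title{Black holes with nonzero energy and entropy\\ in critical scale invariant gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four dimensional scale invariant gravity, with Lagrangian $\beta\,C_{\mu\nu\sigma\rho}C^{\mu\nu\sigma\rho}+\alpha R^2$, is critical at $\beta=6\alpha$. All of its Einstein black holes then have zero energy and entropy. We prove that the full nonlinear theory at $\beta=6\alpha$ contains static, asymptotically AdS black holes for which neither quantity vanishes. Spherical ones exist for every horizon radius except $L/\sqrt3$, where $L$ is the AdS radius, and at every temperature except the minimum Schwarzschild-AdS temperature $T_0$. Those we construct below $T_0$ have positive energy and entropy, and those above $T_0$ have negative energy and entropy. Planar and hyperbolic solutions also exist. We show that the entropies of static spherical black holes fill exactly the interval $S<64\pi^2|\beta|$, and that a static black hole has zero energy only if it is Einstein. The logarithmic fall-off of the metric is derived rather than assumed. The proofs are analytic and apply equally to the critical gravity of L\"u and Pope.
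\end{abstract}

\section{Introduction}

L\"u and Pope \cite{LP} found that the massive spin two mode of Einstein-Weyl gravity becomes massless for the action
\begin{equation}
I_{LP}=\frac{1}{16\pi G_N}\int d^4x\sqrt{-g}\,\Big[R-2\Lambda+\frac{3}{2\Lambda}\Big(R_{\mu\nu}R^{\mu\nu}-\frac13R^2\Big)\Big].
\label{ILP}
\end{equation}
Edery and Nakayama \cite{EN} showed that the same degeneracy occurs about (anti-)de Sitter space for the purely quadratic Lagrangian $\beta\,C_{\mu\nu\sigma\rho}C^{\mu\nu\sigma\rho}+\alpha R^2$ when $\beta=6\alpha$. After dropping the Gauss-Bonnet term, which only shifts entropies by a constant, the critical action is \cite{DT,EN}
\begin{equation}
I=12\alpha\int d^4x\sqrt{-g}\,E_{\mu\nu}E^{\mu\nu},\qquad E_{\mu\nu}=R_{\mu\nu}-\tfrac14 g_{\mu\nu}R .
\label{I}
\end{equation}
The Schwarzschild and Kerr (A)dS black holes have zero energy and entropy in this theory \cite{EN}, as do all Einstein black holes of \eqref{ILP} \cite{AOR}. In \cite{EN}, positive energy was recovered by leaving the critical point.

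L\"u and Pope asked whether critical gravity has non-Einstein black holes, and whether their mass is nonzero. L\"u, Pang, Pope and V\'azquez-Poritz \cite{LPPV} wrote down a logarithmic expansion at infinity, computed its energy, and gave numerical evidence for non-Einstein AdS black holes. \v{S}varc, Podolsk\'y, Pravda and Pravdov\'a \cite{SPPP} constructed power series solutions about the horizon and noted that their entropy is nonzero in critical gravity. The asymptotics of such series have been studied by numerical fine-tuning \cite{PPO,tune}. Non-Einstein black holes were also found numerically in the asymptotically flat theory \cite{LPPS}, where a computer assisted existence proof was recently given \cite{GJ}. To our knowledge, no non-Einstein vacuum horizon of critical gravity has been proved to extend to an AdS boundary, and the possible radii, temperatures and entropies have not been determined.

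In this paper we prove existence over the whole range of these quantities. We take $\beta=6\alpha<0$, the sign that gives a positive Newton constant in AdS \cite{EN}. By a \emph{black hole} we mean a solution of \eqref{I} of the form
\begin{equation}
ds^2=-\frac{r^2Q(r)}{N(r)^2}\,dt^2+\frac{dr^2}{r^2Q(r)}+r^2d\Sigma_k^2 ,
\label{metric}
\end{equation}
where $d\Sigma_k^2$ is a compact surface of curvature $k=1,0,-1$ and area $\sigma_k$. The functions $Q$ and $N>0$ are smooth for $r\ge r_+>0$, and $Q$ has a simple zero at $r_+$ and is positive beyond it. As $r\to\infty$, the sectional curvatures of the coordinate planes tend to $-1/L^2$. No rate of approach is assumed. Let $M$, $S$ and $T$ be the energy, Wald entropy and temperature, and set
\begin{equation}
T_0=\frac{\sqrt3}{2\pi L},\qquad S_*=64\pi^2|\beta| .
\end{equation}
There is no spherical Schwarzschild-AdS black hole colder than $T_0$ \cite{HP}. We prove the following four statements.

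\begin{itemize}
\item[(a)] For every $0<r_+<L/\sqrt3$ there is a spherical black hole with $M>TS>0$ and $T<T_0$. Spherical black holes with $M>TS>0$ occur at every temperature $0<T<T_0$, and with every entropy $0<S<S_*$.
\item[(b)] There is a black hole with $M<0$ and $S<0$ for every $r_+>L/\sqrt3$ if $k=1$, for every $r_+$ if $k=0$, and for every $r_+\ge L/\sqrt3$ if $k=-1$. Spherical black holes with these signs occur at every $T>T_0$, and with every $S<0$. Their energy is unbounded below.
\item[(c)] Every black hole has the fall-off \eqref{falloff} below and finite energy. The conditions $M=0$, $S=0$ and $E_{\mu\nu}\equiv0$ are equivalent.
\item[(d)] Every spherical black hole has $S<S_*$, and every planar or hyperbolic one has $S\le0$. The set of entropies of spherical black holes is therefore exactly $(-\infty,S_*)$.
\end{itemize}

The bracket in \eqref{ILP} equals $\frac{3}{2\Lambda}E_{\mu\nu}E^{\mu\nu}-\frac1{8\Lambda}(R-4\Lambda)^2$, and the trace of its field equations is $R=4\Lambda$. Statements (a)--(d) therefore hold for \eqref{ILP} as well, with $\Lambda=-3/L^2$ and $S_*=\pi L^2/G_N$.

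We shoot from the horizon, a method familiar from Einstein-Yang-Mills theory \cite{BFM}. It succeeds here because at $\beta=6\alpha$ one combination of curvature derivatives, called $\xi$ below, is constant in the linearized theory and monotonic in suitable regions of the nonlinear one.

\section{Static field equations at the critical condition}

The equations of motion of \eqref{I} are
\begin{equation}
\mathcal E_{\mu\nu}\equiv\Box E_{\mu\nu}+2R_{\mu\sigma\nu\rho}E^{\sigma\rho}-\tfrac12g_{\mu\nu}E_{\sigma\rho}E^{\sigma\rho}
=\tfrac12\nabla_\mu\nabla_\nu R-\tfrac14g_{\mu\nu}\Box R .
\label{EOM}
\end{equation}
We set $L=1$ and $s=\ln(r/r_+)$. A dot denotes $d/ds$ and a subscript $0$ on a function of $s$ denotes its value at the horizon.

The trace of \eqref{EOM} is $\Box R=0$, so $r^3Q\dot R/N$ is constant. It vanishes at the horizon, and hence $R=-12$ everywhere. This is the usual trace no-hair argument \cite{Nelson,LPPS}. It shows that the massless scalar of \cite{EN} is not excited.

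We write
\begin{equation}
E^\mu{}_\nu=\mathrm{diag}\big(\tfrac x2+y,\ \tfrac x2-y,\ -\tfrac x2,\ -\tfrac x2\big),\qquad E_{\mu\nu}E^{\mu\nu}=x^2+2y^2 .
\label{E}
\end{equation}
One finds $y=Q\omega$ with $\omega=\dot N/N$. We define $\xi=\dot x+3x$ and
\begin{align}
&\kappa=k/r^2=\kappa_0e^{-2s},\qquad a=3+\kappa+\tfrac x2,\qquad b=a-y-Q,\nonumber\\
&G=x+4y-\xi,\qquad D=x^2+2y^2+2\kappa x=2x(a-3)+2y^2 .
\end{align}
Appendix A shows that \eqref{EOM} with $R=-12$ is equivalent to the system
\begin{equation}
\dot Q=a+y-3Q,\quad \dot x=\xi-3x,\quad \dot\xi=\omega G,\quad \dot y=\tfrac12(\xi+x)-2y-\omega b,
\label{sys}
\end{equation}
together with the constraint
\begin{equation}
\mathcal K\equiv(x+\xi)a+(x-\xi+2y)y+(x-3\xi+4y)Q-6x=0 ,
\label{K}
\end{equation}
which \eqref{sys} preserves. The Einstein solutions are those with $x=y=\xi=0$. We will use four consequences of these equations:
\begin{align}
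\dot a&=-2(a-3)+2y-\tfrac12G,\label{ida}\\
\frac{d}{ds}\frac{r^3b}{N}&=\frac{r^3}{N}(6-x-2y),\label{idb}\\
\frac{d}{ds}\frac{r^3QG}{N}&=\frac{r^3}{N}D,\qquad\text{equivalently}\quad Q\dot G=D-aG,\label{idG}\\
\dot P&=\frac{r^3}{2N}(x^2+2y^2),\qquad P\equiv\frac{r^3}{N}\Big[Q(\xi-x-2y)-\tfrac12bx\Big].\label{idP}
\end{align}

At the horizon, let $h=\dot Q(0)=a_0>0$. Evaluating \eqref{sys} and \eqref{K} at $s=0$ gives
\begin{equation}
\kappa_0=h-3-\frac{x_0}2,\qquad \xi_0=\frac{6-h}{h}\,x_0,\qquad G_0=\frac{2(h-3)}{h}\,x_0,\qquad \omega_0=\frac{3x_0}{2h^2}.
\label{hor}
\end{equation}
Each pair $(x_0,h)$ determines a unique regular solution. To see this, rewrite the last equation of \eqref{sys} as
\begin{equation}
\omega=\frac1{Q^2}\int_0^s Q\,\Big[\tfrac12(\xi+x)+(2\omega-4)Q\omega\Big]ds' .
\label{fix}
\end{equation}
For a given bounded $\omega$, the other three equations are linear in $(Q,x,\xi)$. The resulting $Q/s$, $x$ and $\xi$ depend on $\omega$ with Lipschitz constant $O(s)$ in the supremum norm. Thus \eqref{fix} is a contraction near $\omega_0$, both on a short interval and on a small complex disc. The solution is analytic in $s$ and in the parameters. We continue it to the maximal interval $0<s<s_*$ on which $Q>0$.

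\section{Logarithmic fall-off at the AdS boundary}
\label{sec:fall}

For a black hole, $x,y\to0$ and $Q\to1$ by the curvature formulas of Appendix A. Also $\xi\to0$. Indeed, the integral of $\xi=\dot x+3x$ over a unit interval tends to zero, while by \eqref{sys} its variation over that interval is $o(1)(1+|\xi|)$. The solution therefore eventually stays in the box
\begin{equation}
\mathcal U=\{\,|Q-1|,\ |x|,\ |y|,\ |\xi|,\ |\kappa|<\delta\,\},
\end{equation}
where $\delta$ is a small absolute constant. We claim that any solution staying in $\mathcal U$ for all $s\ge s_1$ obeys
\begin{equation}
|x|+|y|+|\xi|\le Ce^{-(s-s_1)},\qquad s\ge s_1,
\label{decay}
\end{equation}
with an absolute constant $C$. This needs proof because $\xi$ does not decay in the linearized theory.

Let $\eta=x-\xi/3$ and $W=(\eta^2+G^2+\kappa^2)^{1/2}$, so that $y=\xi/6+(G-\eta)/4$. From $\dot\eta=-3\eta-\omega G/3$, $\dot\kappa=-2\kappa$ and \eqref{idG} we have, in $\mathcal U$,
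\begin{equation}
\dot W\le-2W+C\delta\,(W+|\xi|),\qquad |\dot\xi|\le C\delta\,W .
\end{equation}
For small $\delta$ it follows that $\dot W\le-W$ wherever $|\xi|\le10W$, and that the cone $|\xi|>10W$ cannot be left.

Inside the cone, $y/\xi\ge1/8$ and $|x|\ge2|\kappa|$, so $D\ge\xi^2/32$. The ratio $\gamma=G/\xi^2$ then satisfies
\begin{equation}
\dot\gamma\ge-\Big(\frac aQ+\frac{2\dot\xi}{\xi}\Big)\gamma+\frac1{40},
\end{equation}
where the bracket lies between $2$ and $4$. Hence $\gamma\ge1/200$ eventually. Then $\dot\xi=yG/Q$ gives $d|\xi|/ds\ge|\xi|^3/2000$, and the solution leaves $\mathcal U$. So a solution that stays in $\mathcal U$ is never in the cone, which proves \eqref{decay}.

We now improve the rate. The constraint can be written
\begin{equation}
y\,(4Q+x-\xi+2y)=x(6-a-Q)+\xi(3Q-a),
\label{Ky}
\end{equation}
so $|y|\le|x|+|\xi|$ and $|\dot\xi|\le C(|x|+|\xi|)^2$ in $\mathcal U$. We alternately integrate this inequality from infinity and integrate $d(r^3x)/ds=r^3\xi$ outwards. Starting from \eqref{decay}, this gives $\xi,x=O(r^{-2})$, then $\xi=O(r^{-4})$ and $x=O(r^{-3})$, and finally
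\begin{equation}
\xi=O(r^{-6}),\qquad x=\frac Z{r^3}+O(r^{-6}),\qquad y=\frac x2+O(r^{-5})
\label{rates}
\end{equation}
for a constant $Z$. The last estimate uses \eqref{Ky} and $Q=1+O(r^{-2})$. We scale $t$ so that $N\to1$. Integrating the equations for $Q$ and $N$ gives, with a second constant $\mu$,
\begin{equation}
r^2Q=r^2+k+\frac{Z\ln r-\mu}{r}+O(r^{-3}),\qquad N=1-\frac{Z}{6r^3}+O(r^{-5}).
\label{falloff}
\end{equation}
This is the logarithmic behavior considered in \cite{LPPV}. Conversely, a solution with a regular horizon, $s_*=\infty$ and $(Q,x,y,\xi)\to(1,0,0,0)$ has curvature tending to that of AdS, so it is a black hole.

If $Z=0$, the solution is Einstein. To see this, let $m(s)$ be the supremum of $r^3(|x|+|\xi|)$ on $[s,\infty)$. Integrating both equations from infinity gives $m\le Cr^{-3}m^2$. Since $m$ is bounded, it vanishes for large $s$. Then $x=y=\xi=0$ there, and hence everywhere by uniqueness for \eqref{sys}.

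\section{Non-Einstein black holes with $x_0<0$}
\label{sec:cold}

We will see in section \ref{sec:thermo} that the entropy has the sign of $-x_0$. In this section we take $x_0<0$.

As long as $\xi\le0$, we have
\begin{equation}
x<0,\qquad \omega<0,\qquad b>0,\qquad P>0 .
\label{signs}
\end{equation}
The first inequality holds because $r^3x$ does not increase. The second holds at the horizon, and $y$ cannot return to zero because $\dot y=(\xi+x)/2<0$ there. The last two hold at the horizon and persist by \eqref{idb} and \eqref{idP}.

\paragraph{There is no black hole with $h\le3$.}
First take $h=3$. Then $G_0=0$, $\dot a(0)=0$ and $y=x_0s/2+O(s^2)$. So $D=O(s^2)$, and $G=O(s^2)$ by \eqref{idG}. Inserting this in \eqref{ida} and \eqref{idG} gives
\begin{equation}
a=3+\tfrac12x_0s^2+O(s^3),\qquad G=\tfrac16x_0^2s^2+O(s^3).
\label{h3}
\end{equation}
Together with \eqref{hor}, this shows that for any $h\le3$ and small $s>0$,
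\begin{equation}
x<0,\qquad y<0,\qquad G>0,\qquad a<3 .
\end{equation}
These inequalities persist. While they hold, $D>0$, so $G$ stays positive by \eqref{idG}. Also $\xi=x+4y-G<0$, so $x$ and $y$ stay negative by \eqref{signs}. Finally, $\dot a<0$ at $a=3$ by \eqref{ida}. Thus $\xi$ is negative and $\dot\xi=\omega G<0$, so $\xi$ cannot tend to zero.

\paragraph{Shooting in $3\le h\le6$.}
In this strip $\kappa_0>0$, so the horizon is a sphere. We define two sets of parameters $(x_0,h)$:
\begin{align*}
\mathcal A_-:&\quad G(s_1)>0\ \text{for some $s_1$, with $\xi<0$ on $[0,s_1]$};\\
\mathcal B_-:&\quad \xi(s_1)>0\ \text{for some $s_1$, with $G<0$ on $[0,s_1]$}.
\end{align*}
They are disjoint, and open in the strip by continuous dependence. The line $h=3$ lies in $\mathcal A_-$ by \eqref{h3}. The line $h=6$ lies in $\mathcal B_-$, since there $\xi_0=0$, $G_0<0$ and $\dot\xi(0)=\omega_0G_0>0$. So for each $x_0<0$ some $h\in(3,6)$ lies in neither set. We call such parameters, and their solutions, \emph{trapped}.

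A trapped solution has $\xi<0$ and $G<0$ on all of $[0,s_*)$. Otherwise, consider the first zero of either function. If $\xi=0$ there, then $G=x+4y<0$ and $\dot\xi>0$, so the parameters lie in $\mathcal B_-$. If $G=0$ there, then $\xi<0$ and $D=Q\dot G\ge0$. When $D>0$ the parameters lie in $\mathcal A_-$.

It remains to exclude $G=D=0$. The constraint can be written
\begin{equation}
\mathcal K=D+4yb-2Q(x+2y)-G(b-2Q).
\end{equation}
With $u=y/x>0$, it gives $b=Q(1+2u)/(2u)$ at such a point. The inequality $P>0$ becomes $b>4Qu$, so $u<1/2$. We also have $\kappa=-x(1+2u^2)/2$, $\dot x=4y-2x$ and $\dot y=x/2-y$. Therefore
\begin{equation}
Q\ddot G=\dot D=2(x+\kappa)\dot x+4y\dot y-4\kappa x=2x^2u\,(3+2u-4u^2)>0 .
\end{equation}
This contradicts $G<0$ just before the zero.

\paragraph{Trapped solutions are black holes.}
Since $\dot\xi=\omega G>0$, the negative function $\xi$ increases and is bounded. Then \eqref{sys} and $b>0$ bound $x$, $y$ and $Q$ in turn.

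Suppose $s_*<\infty$. Then $Q\to0$ with $Q\le C(s_*-s)$, and $x$ has a strictly negative limit. In the equation for $\dot y$, the term $-\omega b$ is positive and the others are bounded. So $y$ has a limit and $\int|y|\,b\,Q^{-1}ds<\infty$, which forces $yb\to0$. On the other hand, $\dot Q=b+2y-2Q$ has a nonpositive limit. These two facts give $b\to0$. The constraint then becomes $x(2y-6)+2y^2=0$ at $s_*$, which is impossible for $x<0$ and $y\le0$. Hence $s_*=\infty$.

Now $\xi$ has a limit $\xi_\infty$, and $x\to\xi_\infty/3$. If $\xi_\infty\ne0$, then $D$ is eventually bounded below by a positive constant. Since $N$ decreases, \eqref{idG} would make $G$ positive. Therefore $\xi,x\to0$, and \eqref{sys} gives $y\to0$ and $Q\to1$. By section \ref{sec:fall} the solution is a black hole, and $Z<0$.

\section{Non-Einstein black holes with $x_0>0$}
\label{sec:hot}

We now put $x_0=2\epsilon h$, with $0<\epsilon\le1$ and $h\ge6$. Then $\kappa_0=(1-\epsilon)h-3\ge-3$. The sign of $\kappa_0$ fixes $k$, so all three topologies are treated together. We define
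\begin{align*}
\mathcal A_+:&\quad \xi(s_1)>0\ \text{for some $s_1$, with $x,\omega>0$ on $[0,s_1]$};\\
\mathcal B_+:&\quad \text{$x(s_1)<0$ or $\omega(s_1)<0$ for some $s_1$, with $\xi<0$ on $[0,s_1]$}.
\end{align*}
These sets are again disjoint and relatively open. The line $h=6$ lies in $\mathcal A_+$, because there $\xi_0=0$ and $\dot\xi(0)>0$.

\paragraph{Large $h$ lies in $\mathcal B_+$.}
We rescale by $Q=h\hat Q$, $(x,y,\xi)=x_0(\hat x,\hat y,\hat\xi)$ and $\omega=2\epsilon\hat\omega$. Then $\hat y=\hat Q\hat\omega$, and \eqref{sys} becomes
\begin{align}
&\dot{\hat Q}=\hat a+(2\epsilon\hat\omega-3)\hat Q,\qquad \dot{\hat x}=\hat\xi-3\hat x,\qquad \dot{\hat\xi}=2\epsilon\hat\omega(\hat x+4\hat y-\hat\xi),\nonumber\\
&\hat Q\dot{\hat\omega}=\tfrac12(\hat\xi+\hat x)+2\hat y-2\hat a\hat\omega,\qquad
\hat a=\tfrac3h+\big(1-\tfrac3h-\epsilon\big)e^{-2s}+\epsilon\hat x ,
\end{align}
with $\hat x_0=1$, $\hat\xi_0=6/h-1$ and $\hat\omega_0=3/(2h)$. The contraction argument of section 2 applies to this system for $0\le\epsilon\le1$ and $0\le1/h\le1/6$.

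At $1/h=0$ we have $\hat\xi+\hat x=-4s+O(s^2)$, and so $\hat\omega=-\frac23s+O(s^2)$. Thus $\hat\omega$ turns negative while $\hat\xi$ is still close to $-1$. By continuity and compactness in $\epsilon$, there is an $h_*>6$ such that the whole line $h=h_*$ lies in $\mathcal B_+$. For each $\epsilon$, some $h\in(6,h_*)$ therefore lies in neither set. We again call it trapped.

A trapped solution has $x>0$, $\omega>0$ and $\xi<0$ on all of $[0,s_*)$. Otherwise, consider the first zero of one of these functions.
\begin{itemize}
\item Suppose $\xi=0$ there. If $y=0$, then $\dot y=x/2\le0$ forces $x=0$. If $x=0$, then \eqref{K} forces $y=0$. In either case the solution would be Einstein, contrary to $x_0>0$. So $x,y>0$ and $\dot\xi>0$, and the parameters lie in $\mathcal A_+$.
\item Suppose $\xi<0$ there. If $x=0$, then $\dot x<0$. If $x>0$ and $y=0$, then either $\dot y<0$, or $\dot y=0$ and $\ddot y=(\xi-3x)/2<0$. In each case the parameters lie in $\mathcal B_+$.
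\end{itemize}

\paragraph{Trapped solutions are black holes.}
These signs give $G>0$, so $\xi$ is again negative and increasing. They also give $0<x\le x_0e^{-3s}$ and $a\ge3(1-e^{-2s})$. From \eqref{K} and the equation for $Q$,
\begin{equation}
2y^2\le6x+|\xi|a,\qquad Q\ge(1-e^{-s})^2(1+2e^{-s}).
\label{hotbounds}
\end{equation}
So $x$, $y$, $\xi$ and $Q$ are bounded and $Q$ cannot return to zero, which gives $s_*=\infty$. The limit of $\xi$ is zero, since otherwise $x$ would become negative. Then $y\to0$ by \eqref{hotbounds}, and $Q\to1$. The solution is a black hole, and $Z>0$.

\section{Energy, entropy and temperature of the black holes}
\label{sec:thermo}

The surface gravity and the Wald formula \cite{Wald} applied to \eqref{I} give
\begin{equation}
T=\frac{r_+h}{4\pi N_0},\qquad S=48\pi\alpha\,\sigma_kr_+^2\,(E^t{}_t+E^r{}_r)_0=-48\pi|\alpha|\,\sigma_kr_+^2x_0 .
\label{TS}
\end{equation}
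We define the energy as the Iyer-Wald Hamiltonian \cite{Wald}, normalized to vanish on AdS. It satisfies $\delta M=\oint_\infty(\delta\mathbf Q-\partial_t\cdot\mathbf\Theta)$, where $\mathbf Q$ is the Noether charge form and $\mathbf\Theta$ the symplectic potential.

For \eqref{I}, $\mathbf\Theta$ consists of terms $E\,\nabla\delta g$ and $\nabla E\,\delta g$. In an orthonormal frame, $E$ and $\nabla E$ are $O(r^{-3})$, while variations preserving \eqref{falloff} are $O(r^{-3}\ln r)$. The surface integral supplies only a factor $r^3$, so the $\mathbf\Theta$ term vanishes and $M=\oint_\infty\mathbf Q$.

On shell $d\mathbf Q=-\partial_t\cdot\mathbf L$, where $\mathbf L$ is the Lagrangian form, and $\oint\mathbf Q=TS$ on the horizon \cite{Wald}. Since $TS=24|\alpha|\sigma_kP_0$, comparison with \eqref{idP} shows that $\oint\mathbf Q=24|\alpha|\sigma_kP$ at every radius. By \eqref{rates}, $P\to-3Z$. Therefore
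\begin{equation}
M=-72|\alpha|\,\sigma_kZ,\qquad M-TS=12|\alpha|\,\sigma_k\int_{r_+}^\infty\frac{r^2}{N}\,(x^2+2y^2)\,dr .
\label{M}
\end{equation}

\paragraph{Proof of (c) and (d).}
We showed in section \ref{sec:fall} that $Z=0$ only for Einstein solutions. The same is true of $x_0=0$ by uniqueness at the horizon, as is also visible in the series of \cite{SPPP}. This proves (c).

If $S>0$, then $x_0<0$, and section \ref{sec:cold} gives $h>3$. By \eqref{hor} this means $\kappa_0>|x_0|/2$, so $k=1$. For $k=1$,
\begin{equation}
\frac S{S_*}=-\frac{x_0}{2\kappa_0}=1-\frac{h-3}{\kappa_0},
\label{Sratio}
\end{equation}
which proves the bound in (d).

By \eqref{TS} and \eqref{M}, the trapped solutions of section \ref{sec:cold} have $M>TS>0$. They also have $h<6$ and $N_0>1$, so
\begin{equation}
T<\frac{3r_+}{2\pi}=\sqrt3\,r_+T_0 .
\label{Tbound}
\end{equation}
Those of section \ref{sec:hot} have $M<0$, $S<0$ and the reverse of \eqref{Tbound}. It remains to show that they attain all the values claimed in (a) and (b).

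\paragraph{Continuity on the trapped set.}
On every trapped solution $|\xi|$ decreases. In $\mathcal U$ we have $b>0$, so \eqref{sys} shows that $\max(|x|,|y|,|\xi|)$ does not increase there and that $|Q-1|<\delta$ is preserved. A trapped solution that enters $\mathcal U$ therefore stays in it.

If a solution is in $\mathcal U$ at $s_1$, so are all solutions with nearby parameters. Hence \eqref{decay} and the improved rates hold locally uniformly on the trapped set. It follows that
\begin{equation}
\ln N_0=-\int_0^\infty\omega\,ds\qquad\text{and}\qquad \frac Z{r_+^3}=x_0+\int_0^\infty e^{3s}\xi\,ds
\label{cont}
\end{equation}
are continuous there.

Next consider trapped parameters with $x_0\to0$. Along a subsequence $h$ converges in $[3,h_*]$, and the solutions converge on bounded intervals to an Einstein black hole. That black hole enters $\mathcal U$, so the same uniform estimates apply: $|\omega|\le Ce^{-s}$ and $|x|,|y|,|\xi|\le C|x_0|$. Integrating $\dot\xi=\omega G$ from infinity gives $|\xi|\le C|x_0|e^{-s}$, and \eqref{sys} gives the same bound for $x$, $y$ and $\omega$. Thus $\xi_0=-\int_0^\infty\omega G\,ds=O(x_0^2)$. By \eqref{hor} and \eqref{TS},
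\begin{equation}
h=6+O(x_0),\qquad \kappa_0=3+O(x_0),\qquad T\to T_0,\qquad S\to0 .
\label{corner}
\end{equation}

\paragraph{Proof of (a) and (b).}
We use a standard fact of plane topology \cite{Newman}: a compact subset of a closed rectangle that meets every path from the bottom to the top has a component joining the two vertical sides. The trapped set has this property in the rectangles below. The reason is that no path from bottom to top can stay within the disjoint open sets $\mathcal A_\pm$ and $\mathcal B_\pm$.

For (a), take the rectangle $-n\le x_0\le-1/n$, $3\le h\le6$, and let $n$ be large. At one end of the component, $(r_+,T,S)$ approaches $(1/\sqrt3,T_0,0)$ by \eqref{corner}. At the other end it approaches $(0,0,S_*)$ by \eqref{hor}, \eqref{Sratio} and \eqref{Tbound}. Each of the three quantities is continuous, so each takes all intermediate values. With \eqref{Tbound}, this proves (a).

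For (b), take $1/n\le\epsilon\le1$, $6\le h\le h_*$. One end of the component satisfies \eqref{corner}, and the other has $\kappa_0=-3$. So every $\kappa_0\in[-3,3)$ occurs, which gives the radii in (b). When $\kappa_0=0$ the radius is arbitrary.

Given $\bar T>T_0$ and $\bar S<0$, consider the continuous functions
\begin{equation}
(h/N_0)^2-(4\pi\bar T)^2\kappa_0\qquad\text{and}\qquad x_0+2\kappa_0\bar S/S_* .
\end{equation}
For large $n$, each is negative at the first end, and each is positive wherever $\kappa_0\le0$. Each therefore has a zero with $\kappa_0>0$. These zeros are spherical black holes with $T=\bar T$ and $S=\bar S$ respectively.

Finally, $Z/r_+^3$ has a positive minimum on a fixed compact component. Hence $M\to-\infty$ as $\kappa_0\to0^+$ on it. This completes the proof of (b), and with it the last statement of (d).

\paragraph{The branch point.}
By \eqref{corner}, both kinds of solution approach the coldest Schwarzschild-AdS black hole. This is where its Lichnerowicz negative mode becomes a zero mode \cite{Prestidge}, in agreement with the branching mechanism described in \cite{LPPS2}.

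Let $v=r/r_+$ and $\Delta=v^2+v+4$. The background has $Q=(v-1)\Delta/v^3$. Linearizing \eqref{sys} and \eqref{K} with $\xi=0$ gives
\begin{equation}
x=\frac{x_0}{v^3},\qquad u=\frac yx=\frac12-\frac3\Delta,\qquad \omega=x_0\,\frac{v+2}{2\Delta^2}.
\end{equation}
From \eqref{hor} and \eqref{corner}, $r_+h=2\sqrt3\,(1+x_0/12)+O(x_0^2)$. Dominated convergence in \eqref{cont} then gives $T/T_0=1+c\,x_0+o(x_0)$, where
\begin{equation}
c=\frac1{12}+\int_1^\infty\frac{(v+2)\,dv}{2v\Delta^2}=\frac1{20}+\frac{\ln6}{32}+\frac{\sqrt{15}}{400}\arctan\sqrt{\frac53}\,.
\end{equation}
The integral in \eqref{M} can be evaluated with the identity
\begin{equation}
\frac{1+2u^2}{v^4}=\frac{3(v+2)}{2v\Delta^2}-\frac{d}{dv}\,\frac{3}{2v^3\Delta},
\end{equation}
whose integral from $1$ to $\infty$ is $3c$. To leading order we obtain
\begin{equation}
S\simeq\frac{S_*}{6c}\Big(1-\frac T{T_0}\Big),\qquad F\equiv M-TS\simeq\frac{S_*T_0}{12c}\Big(1-\frac T{T_0}\Big)^2 .
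\end{equation}
The first expression comes from the horizon and the second from a bulk integral. They satisfy $S=-dF/dT$. Since the first law was not used in deriving them, this is an independent check.

\section{Conclusion}

The vanishing of energy and entropy at $\beta=6\alpha$ found in \cite{EN} characterizes the Einstein solutions among the black holes \eqref{metric}. The critical theory has other black holes, and positive energy can be obtained without relaxing the critical condition. Solutions with positive energy and entropy cover all temperatures $0<T<T_0$, where Einstein gravity has no static spherical black hole. Their entropy approaches the sharp bound $64\pi^2|\beta|$ as the horizon shrinks and the temperature tends to zero.

The energy is the coefficient of the logarithm in \eqref{falloff}, up to a fixed factor. A boundary condition that forbids the logarithm therefore leaves exactly the Einstein black holes. One that allows it admits the positive energy solutions, but also solutions of arbitrarily negative energy. This is a nonlinear counterpart of the ghosts in the logarithmic sector \cite{PR}.

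Several questions remain. We have not shown that the non-Einstein solution is unique at a given radius or temperature, and we have not studied its dynamical stability. Statements (c) and (d) concern metrics of the form \eqref{metric}, whose area radius increases outwards. It would also be interesting to extend the construction to rotating black holes and to de Sitter asymptotics.

\begin{appendices}
\numberwithin{equation}{section}
\section{Reduction of the field equations}

Let a prime denote the derivative with respect to proper radial distance $\rho$. Put $q=r'/r=\sqrt Q$, $p=(\ln\sqrt{-g_{tt}})'$ and $d=p-q$. The sectional curvatures of \eqref{metric} are
\begin{equation}
K_{t\rho}=-p'-p^2,\quad K_{\rho\theta}=-q'-q^2,\quad K_{t\theta}=-pq,\quad K_{\theta\phi}=\kappa-q^2 .
\end{equation}
They give \eqref{E} with $x=K_{t\rho}-K_{\theta\phi}$ and $y=K_{t\theta}-K_{\rho\theta}$. Equivalently,
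\begin{equation}
p'=q^2-p^2-\kappa-x,\qquad q'=qd+y .
\label{pq}
\end{equation}
Since $2pq=\dot Q+2Q-2Q\omega$, we have $y=Q\omega$.

Write $e=x/2-y$. The radial component of the Einstein tensor and the contracted Bianchi identity read
\begin{equation}
2pq+q^2-\kappa=e-\tfrac14R,\qquad (2pq+q^2-\kappa)'=2py-2q(x-y).
\label{bianchi}
\end{equation}
For $R=-12$ these are the first and last equations of \eqref{sys}, and they give $b=2pq$. Conversely, suppose \eqref{sys} holds with some function $\tilde x$ in place of $x$. Then \eqref{bianchi} also holds with $(\tilde x,-12)$ in place of $(x,R)$. Since $q>0$, comparison gives $\tilde x=x$ and then $R=-12$.

For a scalar, $\Box f=f''+(p+2q)f'$. The tensor $\mathcal E$ is diagonal and traceless, and its two independent components are
\begin{align}
\mathcal E^\rho{}_\rho&=\Box e+4p^2y-4q^2(x-y)+K_{t\rho}(x+2y)-2K_{\rho\theta}\,x-\tfrac12x^2-y^2,\nonumber\\
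\mathcal E^\theta{}_\theta&=-\tfrac12\Box x+2q^2(x-y)+K_{t\theta}(x+2y)+K_{\rho\theta}(x-2y)\nonumber\\
&\qquad-K_{\theta\phi}\,x-\tfrac12x^2-y^2 .
\end{align}
Using \eqref{pq}, \eqref{bianchi} and $x'=q(\xi-3x)$, we find
\begin{align}
\Box e&=qd\,\xi+(5q^2-3pq)x-4p^2y-2\kappa y-4xy+2y^2,\nonumber\\
\Box x&=Q\dot\xi+(2qd+y)(\xi-3x).
\end{align}
Substitution gives
\begin{align}
2\mathcal E^\rho{}_\rho&=2qd\,\xi-2(pq-\kappa)x+4q^2y+x^2+2y^2=\mathcal K,\nonumber\\
-2\mathcal E^\theta{}_\theta&=Q\dot\xi-yG+\mathcal K .
\end{align}
So $\mathcal E_{\mu\nu}=0$ is equivalent to $\mathcal K=0$ and $\dot\xi=\omega G$.

Finally, differentiation using \eqref{sys} alone gives \eqref{ida}, \eqref{idb} and
\begin{align}
&\dot{\mathcal K}=-4\mathcal K,\qquad \frac{d}{ds}\frac{r^3Q}{N}=\frac{r^3a}{N},\nonumber\\
&Q\dot G=D-aG-\mathcal K,\qquad \dot P=\frac{r^3}{2N}\,(x^2+2y^2+\mathcal K).
\end{align}
The first relation shows that the constraint is preserved. The others give \eqref{idG} and \eqref{idP}.
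\end{appendices}

\end{document}
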